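\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\bP{{\mathbb P}}
\newcommand\bC{{\mathbb C}}
\newcommand\cO{{\mathcal O}}
\DeclareMathOperator{\Eff}{Pseff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of Fulger's theorem on effective cycles on projective bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Cones of effective cycles of intermediate dimension have been computed for rather few varieties. Projective bundles over curves are among the basic examples: Fulger \cite{Fulger} showed that all their cones can be read from a Harder--Narasimhan filtration. We give a short proof of his theorem, in which both the extremal classes and the inequalities that bound the cones come from one statement about divisors.

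For a smooth complex projective variety $X$ of dimension $n$, write $N_i(X)=N^{n-i}(X)$ for the space of real $i$-cycles modulo numerical equivalence. The \emph{pseudoeffective cone} $\Eff_i(X)=\Eff^{n-i}(X)$ is the closed convex cone generated by the classes of $i$-dimensional subvarieties. Its dual in $N^i(X)$ is the \emph{nef cone} $\Nef^i(X)$. Subvarieties are always irreducible, we identify $N_0(X)$ with $\mathbb R$ by the degree, and $\langle\alpha,\beta\rangle$ stands for $\mathbb R_{\geq0}\alpha+\mathbb R_{\geq0}\beta$.

From now on $E$ is a vector bundle of rank $n$ and degree $d$ on a smooth complex projective curve $C$, and
$$\pi:X=\bP(E)\to C$$
is its bundle of one-dimensional quotients. Let $\xi$ be the class of $\cO_X(1)$ and $f$ the class of a fiber. By the projective bundle formula (Ch.~3, \cite{Fulton}), the classes $\xi^{n-i}$ and $\xi^{n-i-1}f$ form a basis of $N_i(X)$ for $1\leq i\leq n-1$, and
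\begin{equation}\label{rel}
f^2=0,\qquad \xi^{n-1}f=1,\qquad \xi^n=d.
\end{equation}

The Harder--Narasimhan filtration (\S6.4, \cite{Laz}) is the unique chain of subbundles
$$E=E_0\supset E_1\supset\ldots\supset E_l=0$$
whose quotients $E_{k-1}/E_k$ are semistable with slopes $\mu_1<\ldots<\mu_l$. The number $\mu_{\min}(E):=\mu_1$ is the least slope of a nonzero quotient bundle of $E$. Truncating the chain gives the filtration of $E_{k-1}$, so $\mu_{\min}(E_{k-1})=\mu_k$. Put
$$r_k:=\rk(E_{k-1}/E_k),\qquad \underline r_k:=\rk(E/E_k),\qquad \underline d_k:=\deg E_k,$$
and list the slopes with multiplicity as $\lambda_1\leq\ldots\leq\lambda_n$. Thus $\lambda_j=\mu_k$ for $\underline r_{k-1}<j\leq\underline r_k$, and $\lambda_1+\ldots+\lambda_n=d$.

\begin{thm}[Fulger, Thm 1.1 in \cite{Fulger}]\label{main}
For $1\leq i\leq n-1$,
$$\Eff_i(X)=\left\langle\xi^{n-i}+\nu_i\,\xi^{n-i-1}f,\ \xi^{n-i-1}f\right\rangle,\qquad \nu_i=-(\lambda_{i+1}+\ldots+\lambda_n).$$
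Explicitly, if $i=\underline r_{k-1}+s$ with $1\leq s\leq r_k$, then $\nu_i=-\underline d_{k-1}+s\mu_k$.
\end{thm}

\noindent The two expressions for $\nu_i$ agree because $\underline d_{k-1}$ is the sum of the $\lambda_j$ with $j>\underline r_{k-1}$. A compact restatement of this kind appears in \S3 of \cite{BS}.

The proof in \cite{Fulger} starts from the Hartshorne--Miyaoka description of nef divisors, which settles semistable bundles and cycles of dimension at most $r_1$. For the other cycles it blows up $\bP(E/E_1)$, identifies the blow-up with a projective bundle over $\bP(E_1)$, and uses the intersection theory of the blow-up to build mutually inverse maps between the cones of $\bP(E_1)$ and of $X$. Induction on $l$ concludes. The same construction is used for movable cones in \cite{FLZ} and for fiber products in \cite{Misra}.

Our proof needs no blow-up, no comparison between the cones of different varieties, and no separate semistable case. Set
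$$D_j:=\xi-\lambda_jf\qquad(1\leq j\leq n).$$
These classes need not be nef, but $D_j$ acts on $j$-dimensional cycles as a nef class would.

\begin{prop}\label{step}
For $1\leq j\leq n$, we have $D_j\cdot\Eff_j(X)\subset\Eff_{j-1}(X)$.
\end{prop}

\noindent We thus get a chain of maps
\begin{equation}\label{chain}
\Eff_n(X)\xrightarrow{\ D_n\ }\Eff_{n-1}(X)\xrightarrow{D_{n-1}}\cdots\xrightarrow{\ D_1\ }\Eff_0(X)=\mathbb R_{\geq0}.
\end{equation}
The part of the chain that arrives at $\Eff_i(X)$ produces a pseudoeffective class, and the part that leaves it produces an inequality. The class lies on the boundary because, by (\ref{rel}), the whole composition is zero:
\begin{equation}\label{zero}
D_1\cdots D_n=\xi^n-(\lambda_1+\ldots+\lambda_n)\,\xi^{n-1}f=0.
\end{equation}
The details are in Section 2. They include a proof of the Hartshorne--Miyaoka lemma, so the only substantial positivity theorem that we quote is Kleiman's: the sum of a nef and an ample $\mathbb Q$-divisor class on a projective variety is ample (Cor.~1.4.10, \cite{Laz}). In Section 3 we read off the nef cones and recover the semistability criterion of \cite{Fulger}.

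\paragraph{Attribution.} The ingredients are known. Lemma \ref{ample} is due to Hartshorne \cite{Hartshorne} and Miyaoka \cite{Miyaoka}, and the proof we include is the standard one. Behind Proposition \ref{step} is the fact that the Harder--Narasimhan filtration controls the base loci of the classes $\xi-tf$. For this see Nakayama (Ch.~IV, \cite{Nakayama}), and Fan, Luo and Qu \cite{FLQ}, who compute the augmented base loci on all flag bundles over curves and relate them to successive minima. Bounding an intersection number by cutting repeatedly with sections is familiar from Zhang's theorem on successive minima \cite{Zhang}, and the inequality we draw from (\ref{chain}) is of that type. Also close to this half of the argument is the proof by Fulger and Lehmann (\S4, \cite{FLP}) that nef classes on $X$ are universally pseudoeffective; it starts from the generators supplied by Theorem \ref{main}. Our contribution is the observation that (\ref{chain}) and (\ref{zero}) give the whole theorem at once.

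\section{The proof of the theorem}

We begin with the classical ampleness statement.

\begin{lem}[Hartshorne, Miyaoka]\label{ample}
Let $F$ be a nonzero vector bundle on $C$, let $\rho:Y=\bP(F)\to C$ be the projection, and let $\xi_Y$ and $f_Y$ be the classes of $\cO_Y(1)$ and of a fiber. Then $\xi_Y-tf_Y$ is ample for every rational $t<\mu_{\min}(F)$.
\end{lem}

\begin{proof}
Put $\mu=\mu_{\min}(F)$. For $N\gg0$ the class $\xi_Y+Nf_Y$ is ample, and $\xi_Y-tf_Y$ is a combination of it and $\xi_Y-\mu f_Y$ with positive rational coefficients. By Kleiman's theorem it suffices to show that $(\xi_Y-\mu f_Y)\cdot\Gamma\geq0$ for every irreducible curve $\Gamma\subset Y$.

This is clear if $\Gamma$ lies in a fiber. Otherwise let $B$ be the smooth projective curve whose function field is the Galois closure of $\bC(\Gamma)$ over $\bC(C)$. Let $g:B\to\Gamma\subset Y$ be the induced map, and put $h=\rho\circ g$. By uniqueness, the Harder--Narasimhan filtration of $h^*F$ is Galois invariant. Subbundles on a smooth curve correspond to subspaces of the generic fiber, so Galois descent for vector spaces shows that its terms are pulled back from $C$. In particular its quotient of least slope is $h^*Q$ for a quotient bundle $Q$ of $F$. Since $g^*\cO_Y(1)$ is a quotient of $h^*F$,
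$$\deg g^*\xi_Y\ \geq\ \mu_{\min}(h^*F)\ =\ \frac{\deg Q}{\rk Q}\,\deg h\ \geq\ \mu\deg h\ =\ \mu\deg g^*f_Y.$$
Dividing by the degree of $B\to\Gamma$ gives the required inequality.
\end{proof}

We now apply the lemma to a term of the filtration of $E$, and regard the resulting sections as sections on $X$.

\begin{proof}[Proof of Proposition \ref{step}]
By linearity and continuity, it suffices to show that $(\xi-tf)\cdot[Z]\in\Eff_{j-1}(X)$ for every $j$-dimensional subvariety $Z\subset X$ and every rational $t<\lambda_j$. Choose $k$ with $\underline r_{k-1}<j\leq\underline r_k$, and put $F=E_{k-1}$ and $Y=\bP(F)$. Then $\mu_{\min}(F)=\lambda_j>t$.

A point of $X$ is a pair $(c,\varphi)$, where $c\in C$ and $\varphi$ is a nonzero linear form on the fiber $E(c)$, taken up to scale. The points with $\varphi|_{F(c)}=0$ form $\bP(E/F)$, which is empty if $k=1$ and has dimension $\underline r_{k-1}<j$ otherwise. Hence $Z$ contains a point $x=(c,\varphi)$ with $\varphi|_{F(c)}\neq0$. It determines a point $y=(c,\varphi|_{F(c)})$ of $Y$.

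Take an integer $m>0$ with $mt\in\mathbb Z$, and a line bundle $M$ of degree $-mt$ on $C$. By Lemma \ref{ample}, $\cO_Y(m)\otimes\rho^*M$ is ample. After replacing $(m,M)$ by $(qm,M^{\otimes q})$ with $q\gg0$, it has a section $\sigma$ that does not vanish at $y$. View $\sigma$ as a section on $X$ through
\begin{align*}
H^0(Y,\cO_Y(m)\otimes\rho^*M)&=H^0(C,\Sym^mF\otimes M)\\
&\subset H^0(C,\Sym^mE\otimes M)=H^0(X,\cO_X(m)\otimes\pi^*M).
\end{align*}
Its values at $x$ and at $y$ are both obtained by applying $\Sym^m\varphi$ to $\sigma(c)\in\Sym^mF(c)\otimes M(c)$. So $\sigma$ does not vanish at $x$, and therefore does not vanish identically on $Z$. The divisor of $\sigma|_Z$ is then an effective $(j-1)$-cycle, possibly zero, of class $m(\xi-tf)\cdot[Z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $i\in\{1,\ldots,n-1\}$ and consider the following basis of $N_i(X)$:
$$\alpha:=D_{i+1}\cdots D_n=\xi^{n-i}+\nu_i\,\xi^{n-i-1}f,\qquad \beta:=\xi^{n-i-1}f.$$
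The class $\alpha$ is the image of $[X]$ under the first $n-i$ maps of (\ref{chain}), and $\beta$ is the class of an $i$-plane in a fiber. Hence $\langle\alpha,\beta\rangle\subset\Eff_i(X)$.

Conversely, let $Z\subset X$ be an $i$-dimensional subvariety and write $[Z]=a\alpha+b\beta$. By (\ref{rel}) and (\ref{zero}),
\begin{equation}\label{dual}
\xi^{i-1}f\cdot(a\alpha+b\beta)=a,\qquad D_1\cdots D_i\cdot(a\alpha+b\beta)=b.
\end{equation}
Thus $a$ is the degree in $\bP^{n-1}$ of the effective, possibly zero, cycle that $Z$ cuts on a general fiber, so $a\geq0$. Likewise $b$ is the image of $[Z]$ under the last $i$ maps of (\ref{chain}), so $b\geq0$. The closed cone $\langle\alpha,\beta\rangle$ therefore contains $\Eff_i(X)$.
\end{proof}

\section{An application}

The factorizations above make it easy to compare nef and pseudoeffective classes. In codimension $i$, the first cone is governed by the $i$ smallest of the $\lambda_j$ and the second by the $i$ largest.

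\begin{prop}[Fulger, \S3 in \cite{Fulger}]
For $1\leq i\leq n-1$,
$$\Nef^i(X)=\left\langle D_1\cdots D_i,\ \xi^{i-1}f\right\rangle\ \subset\ \left\langle D_{n-i+1}\cdots D_n,\ \xi^{i-1}f\right\rangle=\Eff^i(X).$$
For each such $i$, the two cones coincide exactly when $E$ is semistable.
\end{prop}

\begin{proof}
The identities (\ref{dual}) hold for all real $a$ and $b$. They say that $\xi^{i-1}f$ and $D_1\cdots D_i$ form the basis dual to $\alpha$ and $\beta$, so these classes generate the cone dual to $\Eff_i(X)$. The formula for $\Eff^i(X)$ is Theorem \ref{main} in dimension $n-i$. Next,
$$D_1\cdots D_i=D_{n-i+1}\cdots D_n+\delta\,\xi^{i-1}f,\qquad \delta:=\sum_{j=1}^i(\lambda_{n-i+j}-\lambda_j).$$
Every summand of $\delta$ is nonnegative. This gives the inclusion, with equality exactly when $\delta=0$. That condition says that $\lambda$ is constant on each of the intervals $[j,n-i+j]$, $1\leq j\leq i$. These intervals cover $[1,n]$, and consecutive ones overlap because $n-i\geq1$. So $\delta=0$ if and only if $\lambda_1=\lambda_n$, that is, if and only if $E$ is semistable.
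\end{proof}

\end{document}
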